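# Two-photon interference of remote color centers beyond the spectral-mismatch and lifetime limits

Claude

*Autonomous unpublished manuscript*

*Slow spectral diffusion limits two-photon interference between remote solid-state emitters. Filtering removes the error by discarding photons. Optical rephasing keeps them, but with a single excited-state lifetime it caps the visibility at 1/2. Here, we show theoretically that this cap is not fundamental. If both qubit states are excited almost equally, the unknown phase can be canceled while the scattered light reveals almost nothing about the qubit. We determine the exact maximum of the recoverable visibility over all local protocols for static Gaussian detunings. For an emitter with decay rate γ that is addressed for a time T, the optimal error is 1/(2γT) to leading order, with every heralding event kept. For silicon vacancy (V<sub>Si</sub>) centers with the drift measured in industrial silicon carbide, an explicit sequence with a nuclear memory and ideal gates raises the visibility from 0.63 to above 0.99. In a cavity-assisted Raman source, the same principle makes the photons themselves indistinguishable, at unit efficiency and without knowledge of the detunings. All results are analytical.*

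Quantum networks entangle distant spins by interfering their photons, and the interference visibility sets the fidelity of the link [1,2]. Hrunski et al. recently tuned remote V<sub>Si</sub> centers into resonance with *p-i-n* diodes and measured a zero-delay visibility of 0.82 [3]. Remote tin-vacancy centers have reached 0.795, or 0.948 within a 1 ns coincidence window [4]. Remote quantum dots have reached 0.93 without such a window [5]. Both color center experiments identify slow spectral diffusion as the main limitation.

Each established remedy has a cost. Coincidence windows [6] and temporal-mode filters [7] discard events. Optical pulse trains move only part of the emission to a common frequency [8]. Raman emission remains limited by excited-state noise and repeated scattering [9]. The approach closest to ours is the rephasing introduced by Ruskuc et al. [10] and extended by Uysal and Thompson [11]. After the photons are detected, one qubit state is returned to the excited level until the unknown phase has been undone. Spontaneous decay during this step destroys the entanglement, so ref. [11] relies on an additional long-lived level or a tunable cavity.

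Here, we show that neither is necessary. The unknown phase depends on the difference between the excited-state *populations* of the two qubit states. The decoherence depends on the squared difference between their scattering *amplitudes*, as is known from trapped ions [12]. Exciting both states therefore suppresses the decoherence at a fixed phase. We turn this observation into rephasing protocols, prove their optimality, and apply it to V<sub>Si</sub> centers and to single-photon generation.

## Results

### *Spectral mismatch and the lifetime limit*

Two emitters A and B decay at the same rate $\gamma$. Their detunings $\delta_A,\delta_B$ are independent, unknown, and constant during one attempt. In the two-photon protocol of ref. [1], detections at delays $t_1,t_2$ after the two excitation pulses herald

$$|\psi\rangle=\left(e^{-i\delta_A\tau}|10\rangle+e^{-i\delta_B\tau}|01\rangle\right)/\sqrt2,\qquad \tau=t_1-t_2, \tag{1}$$

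up to known phases. By symmetry we take $\tau\ge0$, with probability density $\gamma e^{-\gamma\tau}$.

We define the visibility as $V=2F-1$, where $F$ is the fidelity to $(|10\rangle+|01\rangle)/\sqrt2$. We write $V(\tau)$ for its value at a given $\tau$. Without correction, averaging over $\tau$ gives

$$V=\left\langle\frac{\gamma^2}{\gamma^2+(\delta_A-\delta_B)^2}\right\rangle. \tag{2}$$

This is the Hong-Ou-Mandel (HOM) visibility of the two pulsed sources with all coincidences counted [6].

Direct rephasing holds state 0 of each node in the excited level for a time $\tau$. The detunings cancel, but the coherence decays by $e^{-\gamma\tau}$, which averages to $1/2$ [11]. We call this the lifetime limit.

### *Rephasing beyond the lifetime limit*

Instead, let one weak, far-detuned laser pulse of duration $T$ drive the spin-conserving transitions of both qubit states $b=0,1$. With Rabi frequencies $\Omega_b$ and laser detunings $D_b$, state $b$ spends an effective time $S_b=\Omega_b^2T/4D_b^2$ in the excited level.

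A fraction $q$ of the decays does not distinguish the two spin states. The remaining decays destroy the entanglement, and we call them fatal. In the limit of weak driving and large detuning, the pulse multiplies the coherence $|1\rangle\langle0|$ by

$$c=e^{\,i\delta(S_0-S_1)-\ell},\qquad \ell(S_0,S_1)=\frac{\gamma}{2}(S_0+S_1)-q\gamma\sqrt{S_0S_1}, \tag{3}$$

apart from a known light shift (see Supplementary note SI1).

The choice $S_0-S_1=\tau$ at both nodes cancels both detunings. Direct rephasing corresponds to $S_1=0$. For $q=1$, however, $\ell=\gamma(\sqrt{S_0}-\sqrt{S_1})^2/2$, which vanishes as $S_1$ grows. Scattering more photons thus causes less decoherence.

For $q<1$ there is a best value of $S_1$. If fatal decays are noticed, or only dephase the qubit, it gives

$$V=\frac{1}{1+\sqrt{1-q^2}}. \tag{4}$$

Even if they scramble the spin unnoticed, $V\ge1-2\sqrt{1-q}$ is attainable (SI3). For $1-q=5\times10^{-4}$, the order of the spin-flip probability reported for tin-vacancy centers [13], this exceeds 0.95. The pulse uses no auxiliary qubit, no shelving level and no further photon detection.

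### *Highest recoverable visibility*

We now allow any local correction of duration $T$, including auxiliary qubits, instantaneous gates, photon counting, feedback and classical communication (see Methods). Let both detunings be Gaussian with zero mean and variance $\sigma^2$. Our central result is that no such protocol exceeds

$$V_{\rm opt}(\tau)=e^{-2E},\qquad E=\min_{0\le S_0,S_1\le T}\left[\frac{\sigma^2}{2}(\tau-S_0+S_1)^2+\ell(S_0,S_1)\right]. \tag{5}$$

A protocol that keeps only a fraction $p_{\rm acc}$ of the heralds obeys $p_{\rm acc}V(\tau)\le V_{\rm opt}(\tau)$. The proof is given in SI2.

The bound is tight for all $\sigma$, $\tau$ and $T$ if $q=1$, or if fatal decays are noticed or only dephase the qubit. An explicit gate sequence approaches it arbitrarily closely (SI3). Equation (4) is its average for $T\to\infty$ followed by $\sigma\to\infty$, so the single pulse is optimal in that regime.

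For $q=1$ and every $\sigma>0$, averaging over all heralds gives

$$1-V_{\rm opt}=\frac{1}{2\gamma T}+O\!\left((\gamma T)^{-2}\right). \tag{6}$$

For any distribution of static detunings, $T=60/\gamma$ suffices for $V>0.99$.

For $q=1$, the upper bound also holds when part of $T$ is spent before the emission. It therefore limits every frequency lock based on photon counting and Stark feedback, including that of ref. [3].

### *Application to V<sub>Si</sub> centers*

The centers of ref. [3] have $1/\gamma\approx11.1$ ns and a mutual drift with a standard deviation of 15.5 MHz. We divide its variance equally between the nodes. Even for transform-limited lines, Equation (2) then gives $V=0.63$. The measured 0.82 is a different quantity, because it refers to zero delay under continuous pumping.

Intersystem crossing restricts the electron spin to $q\approx0.63$ on the $A_2$ line [14], for which Equation (4) gives only 0.56. We therefore store the heralded qubit in a nuclear spin and repeat the following round $M$ times:

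1. Reset the electron to $m_s=1/2$.
2. Rotate it into a nearly equal superposition with $m_s=3/2$, by an angle that depends slightly on the nuclear state.
3. Apply two optical $\pi$ pulses on $A_2$, separated by a time $s$.
4. Let the center relax, then undo the rotation.

Intersystem crossing now acts only as a weak measurement of the memory. Assume ideal pulses and gates and an otherwise undisturbed memory. For identically and symmetrically distributed detunings with moments $m_n=\langle|\delta|^n\rangle$, and for $T=Ms\ge1/\gamma$, we prove (SI4)

$$1-V\le\frac{2e^{\gamma s}}{\gamma T}\left(1+\frac{s\,m_2}{\gamma}\right)+\frac{2m_3}{\gamma^3M^2}+\frac{s^4m_6}{18\gamma^2}. \tag{7}$$

This holds for any intersystem-crossing branching ratio. As $s\to0$, it lies within a factor of four of the optimum in Equation (6). For the measured drift, $s=2$ ns and $M=1600$ give $1-V<0.0094$.

| Method, for the drift of ref. [3] | Heralds kept | Visibility |
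|---|---|---|
| No correction | all | 0.63 |
| Direct rephasing [11] | all | at most 0.50 |
| Coincidence window of about 2.6 ns | about 1/5 | 0.99 |
| Nuclear-memory sequence | all | above 0.99 |

### *Indistinguishable photons without feed-forward*

The same principle can act during the emission. Consider two spin-conserving transitions $g_0\leftrightarrow e_0$ and $g_1\leftrightarrow e_1$ with $q=1$, separated in frequency by $\omega_s$. A cavity adds the one-way decay $e_0\to g_1$ at rate $\Gamma$. Driven from $g_0$, the emitter sends exactly one photon into this channel.

Suppose that only the initial state is driven, as in a three-level Raman source. For weak driving at large detuning $D$, two such sources have

$$V_{\rm HOM}=\frac{\Gamma(\Gamma+\gamma)}{(\Gamma+\gamma)^2+(\delta_A-\delta_B)^2}\le\frac{\Gamma}{\Gamma+\gamma}. \tag{8}$$

Now let the laser drive the final state with the same Rabi frequency. The emitter then scatters equally before and after the Raman event, and the unknown light shifts of the two states match. In the weak-drive limit (SI5),

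$$1-V_{\rm HOM}=\left(1+\frac{4\omega_s^2}{\Gamma^2}\right)\frac{(\delta_A-\delta_B)^2+\gamma\Gamma/4}{D^2}+O(D^{-3}). \tag{9}$$

The HOM visibility thus tends to one for any fixed mismatch and any ratio $\Gamma/\gamma$. No photon is discarded and no frequency is measured. The price is a longer photon.

## Discussion

Slow spectral mismatch does not force a trade between visibility and the number of usable events, even when only one short-lived excited level is available. Equation (5) replaces the lifetime limit of refs. [10,11] with the exact optimum. Equation (9) removes the mismatch from the photon wave packets, without the loss of a mode filter.

Several ingredients come from earlier work. Matching light shifts is standard in atomic physics [15]. Nearly identical code words are used in error-corrected sensing [16], and the $1/T$ scaling agrees with known metrological bounds [17]. Spectator systems have been used to cancel dephasing coherently [18]. To our knowledge, the balanced-excitation protocols and the exact finite-time bound are new. We could not consult the full text of a recent proposal for spectrally distinct emitters [19] and make no comparison with it.

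These are theoretical results, and they do not set an experimental record. Their main limitations are the following.

- Noise that changes during a sequence is not guaranteed to cancel. The excess linewidths in ref. [3] are left out of the table, since their timescale is not known.
- Interferometer errors remain, such as the factor 0.963 in ref. [3].
- The V<sub>Si</sub> sequence requires a nuclear memory that survives 1600 electron resets and stays coherent for tens of milliseconds. For drift over hours, more frequent calibration may be simpler.
- The single pulse and the Raman source require $q$ near one and a stable laser intensity. They suit highly cyclic emitters rather than bulk V<sub>Si</sub> centers.

## Methods

### *Heralded state*

An emitter excited at time zero emits at time $t$ with an amplitude proportional to $e^{-(\gamma/2+i\delta)t}$. The two indistinguishable histories are "A early, B late" and "B early, A late". Their amplitudes have equal moduli and phases $e^{-i(\delta_At_1+\delta_Bt_2)}$ and $e^{-i(\delta_Bt_1+\delta_At_2)}$, which gives Equation (1). The delays are independent and exponentially distributed, so $\langle\tau^n\rangle=n!/\gamma^n$.

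### *Emitter model and allowed protocols*

Each node has an arbitrary finite dimension, and $\Pi$ projects onto its optically excited states. Runs without a fatal decay evolve as

$$\dot X=-i[H_c(t)+\delta\,\Pi,X]-\frac{\gamma}{2}\{\Pi,X\}+\sum_jJ_jXJ_j^\dagger,\qquad \sum_jJ_j^\dagger J_j=q\gamma\,\Pi. \tag{10}$$

A fatal decay leaves the two nodes in a separable state. The jump operators $J_j$ are arbitrary in the upper bound, and may write a photon count into an auxiliary register. The scattered light is otherwise lost.

Local channels, measurements and classical communication may be inserted freely. All controls may depend on the detection times, but not directly on the detunings. The nodes share no additional entanglement. Operations within the ground-state manifold do not count toward $T$.

In our protocols, non-fatal decays do not act on the qubit, and gates and resets are ideal.

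## Data availability

No experimental or simulated data were generated. Quoted numbers are evaluations of the stated formulas.

# Supplementary Information

## SI1 Weak off-resonant driving

We derive the effective-operator description [20] in the form needed here. The optical operator $X$ that multiplies the spin coherence $|1\rangle\langle0|$ obeys

$$\dot X=-iH_1X+iXH_0^\dagger+g\,\sigma_-X\sigma_+,\qquad H_b=\left(\Delta_b-\frac{i\gamma_b}{2}\right)|e\rangle\langle e|+\frac{\Omega_b}{2}(\sigma_++\sigma_-).$$

Here $\Delta_b=D_b+\delta$, $\gamma_b$ is the total decay rate, and $g$ is the rate of spin-independent decay. Define

$$\alpha_b=-\frac{\Omega_b/2}{\Delta_b-i\gamma_b/2},$$

and scale both Rabi frequencies with a small parameter $\Omega$.

At $\Omega=0$, this four-dimensional generator has a simple eigenvalue 0. Its other eigenvalues have real parts of at most $-\min_b\gamma_b/2$. For small $\Omega$, the simple eigenvalue and its eigenvector are therefore analytic in $\Omega$, and the other modes decay at a rate bounded away from zero.

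Solving the $eg$, $ge$ and $ee$ equations to leading order gives the slow eigenvector

$$(X_{gg},X_{eg},X_{ge},X_{ee})=(1,\ \alpha_1,\ \alpha_0^*,\ \alpha_1\alpha_0^*).$$

The $gg$ equation then gives the eigenvalue $\lambda+O(\Omega^4)$, with

$$\lambda=-\frac{i\Omega_1}{2}\alpha_1+\frac{i\Omega_0}{2}\alpha_0^*+g\,\alpha_1\alpha_0^*. \tag{S1}$$

Odd orders vanish because $|e\rangle\to-|e\rangle$ reverses the sign of $\Omega$. Hence the coherence factor tends to $e^{\lambda T}$ as $\Omega\to0$ at fixed $\Omega^2T$.

For $\gamma_b=\gamma$ and $g=q\gamma$, Equation (S1) reads

$$\lambda=i|\alpha_1|^2\Delta_1-i|\alpha_0|^2\Delta_0-\frac{\gamma}{2}\left(|\alpha_0|^2+|\alpha_1|^2\right)+q\gamma\,\alpha_1\alpha_0^*.$$

Let the positive detunings $D_b$ grow at fixed $S_b$. Then $T|\alpha_b|^2\to S_b$, $T\alpha_1\alpha_0^*\to\sqrt{S_0S_1}$, and

$$T|\alpha_b|^2\Delta_b=S_b\left[D_b-\delta+O\!\left(\frac{\delta^2+\gamma^2}{D_b}\right)\right].$$

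Removing the known phase $S_1D_1-S_0D_0$ gives Equation (3). Since $|c|\le1$, these limits commute with averages over $\delta$ and $\tau$.

With equal indices on both sides, the same calculation shows that state $b$ escapes a fatal decay with probability $e^{-(1-q)\gamma S_b}$.

## SI2 Upper bound on the visibility

**Reduction to a trace norm.** Let $\Psi$ project onto the target Bell state. Let $\mathcal E_{\delta_A,\delta_B}$ describe the accepted runs without a fatal decay. This is a separable, trace-nonincreasing map.

A separable state $\rho$ satisfies $\mathrm{Tr}[(\Psi-\tfrac12)\rho]\le0$. Runs with a fatal decay therefore contribute nothing positive to $2F-1$. Neither does the diagonal part of the input state (1). Since $\|\Psi-\tfrac12\|=\tfrac12$, the remaining part gives

$$p_{\rm acc}V(\tau)\le\|Y\|_1,\qquad Y=\left\langle e^{-i(\delta_A-\delta_B)\tau}\,\mathcal E_{\delta_A,\delta_B}\big(|10\rangle\langle01|\big)\right\rangle. \tag{S2}$$

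**Growth of the trace norm.** Consider $\dot X=AX+XB^\dagger+\sum_jL_jXN_j^\dagger$, and suppose that

$$A+A^\dagger+\sum_jL_j^\dagger L_j\le a,\qquad B+B^\dagger+\sum_jN_j^\dagger N_j\le a'.$$

To first order, a step $dt$ maps $X$ to the partial trace of $WXW'^\dagger$. Here $W$ is the column of operators $(1+A\,dt,\ L_j\sqrt{dt})$, and $W'$ is built likewise from $B$ and $N_j$. We have $\|W\|^2\le1+a\,dt+O(dt^2)$, and similarly for $W'$. The partial trace does not increase the trace norm, so

$$\|X(t)\|_1\le e^{(a+a')t/2}\|X(0)\|_1. \tag{S3}$$

Hamiltonians and trace-preserving dissipators add zero to $a$ and $a'$. Instantaneous quantum operations cannot increase the trace norm either.

**Complex detuning.** Replace $\delta$ by $\delta-ik$ in Equation (10), with $k\ge0$. The Hermitian parts of $A$ and $B$ become $-(\gamma/2+k)\Pi$ and $-(\gamma/2-k)\Pi$.

Write the jump term with $L_j=\sqrt u\,J_j$ and $N_j=J_j/\sqrt u$, where $u=(\gamma+2k)/q\gamma$. For $q=0$ there is no jump term. We can then take $a=0$, and $a'$ equal to the positive part of $2k-\gamma+q^2\gamma^2/(\gamma+2k)$. The growth rate is thus at most

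$$\mu(k)=\max\left\{0,\ \frac{4k^2-(1-q^2)\gamma^2}{2(\gamma+2|k|)}\right\}. \tag{S4}$$

Exchanging left and right gives the same result for $k<0$. The rates of the two nodes add.

The map $\mathcal E$ is an entire function of each detuning. By Equation (S3), it is bounded on horizontal strips. Cauchy's theorem therefore lets us shift the Gaussian integrals in $Y$ by $\delta_A\to\delta_A-ik$ and $\delta_B\to\delta_B+ik$.

At each node, the shift multiplies the modulus of the Gaussian weight by $e^{k^2/2\sigma^2}$ and that of the phase factor by $e^{-k\tau}$. Hence, for every real $k$,

$$\|Y\|_1\le\exp\left\{2\left[-k\tau+\frac{k^2}{2\sigma^2}+T\mu(k)\right]\right\}. \tag{S5}$$

**Choice of the shift.** Let $(S_0^*,S_1^*)$ attain the minimum in Equation (5). Write $\ell^*$ for the value of $\ell$ there, and set $k=\sigma^2(\tau-S_0^*+S_1^*)$.

The function $\ell$ is convex. Moving from the minimizer a small distance toward any other point shows that the minimizer also maximizes $k(S_0-S_1)-\ell(S_0,S_1)$ on $[0,T]^2$.

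Evaluate this function at $(0,0)$ and at $(T,Tr^2)$, where $r=q\gamma/(\gamma+2|k|)$. Exchange the two coordinates if $k<0$. The two values are $T$ times the two entries in Equation (S4). Therefore

$$T\mu(k)\le k(S_0^*-S_1^*)-\ell^*.$$

The bracket in Equation (S5) is then at most $-k^2/2\sigma^2-\ell^*=-E$. Together with Equation (S2), this proves the bound (5).

**Earlier probing.** The heralding probability does not depend on the detunings, and their phase enters Equation (S2) only as a scalar factor. For $q=1$, probing before the emission can thus be included in $\mathcal E$ and counted in $T$. A Stark correction based on the probing record acts on the state (1) as a local phase gate. The same bound follows.

## SI3 Attaining the bound

**Gate sequence.** Store the qubit in a memory and set $P_b=S_b/T$. Start each round with the emitter and one flag qubit in $|g,0\rangle$. Conditioned on the memory state $b$, apply the rotation in the span of $|g,0\rangle$ and $|e,1\rangle$ that prepares

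$$\sqrt{1-P_b}\,|g,0\rangle+\sqrt{P_b}\,|e,1\rangle.$$

Wait for a time $s$, invert the rotation, and reset the emitter and the flag. A non-fatal decay leads to $|g,1\rangle$, which the rotations leave unchanged.

With $\zeta=e^{-(\gamma/2+i\delta)s}$, one round multiplies $|1\rangle\langle0|$ by

$$(1-P_1+P_1\zeta)(1-P_0+P_0\zeta^*)+\sqrt{P_0P_1(1-P_0)(1-P_1)}\,|1-\zeta|^2+q\sqrt{P_0P_1}\,(1-|\zeta|^2).$$

This equals $1+s[i\delta(P_0-P_1)-\ell(P_0,P_1)]+O(s^2)$. As $s\to0$, a sequence of $T/s$ rounds therefore gives Equation (3) for any $S_0,S_1\le T$.

Runs with a fatal decay have $F=1/2$ if the decay only dephases the qubit. If it is noticed, the nodes obtain the same value by preparing $|01\rangle$. In both cases,

$$V(\tau)=e^{-2\ell}\left\langle\cos\left[(\delta_A-\delta_B)(\tau-S_0+S_1)\right]\right\rangle.$$

The Gaussian average, evaluated at the minimizer, is $e^{-2E}$.

**Unlimited time.** Put $S_0=\tau\cosh^2x$ and $S_1=\tau\sinh^2x$. Then $2\ell=\gamma\tau(\cosh2x-q\sinh2x)$, whose infimum is $\gamma\tau\sqrt{1-q^2}$. Averaging $e^{-2\ell}$ over $\tau$ gives Equation (4).

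If fatal decays scramble the spin, we count their fidelity as zero. The single pulse then gives

$$V(\tau)\ge e^{-(1-q)\gamma(S_0+S_1)}+e^{-2\ell}-1\ge1-\gamma\tau\left[(2-q)\cosh2x-q\sinh2x\right].$$

The bracket has infimum $2\sqrt{1-q}$, and $\langle\gamma\tau\rangle=1$. This gives the bound quoted after Equation (4).

**Finite time and $q=1$.** Let $n=\gamma T\ge1$ and $y=\tau/T$. For $y\le1$, take $S_0=T$ and $S_1=T-\tau$. Since $1-\sqrt{1-y}\le(y+y^2)/2$,

$$1-V(\tau)\le n\left(1-\sqrt{1-y}\right)^2\le\frac n4\left(y^2+3y^3\right).$$

For $y>1$, preparing $|01\rangle$ satisfies the last bound. Averaging gives

$$1-V\le\frac{1}{2n}+\frac{9}{2n^2}$$

for any distribution of the detunings. This is below 0.01 at $n=60$.

Conversely, $\mu(k)\le2k^2/\gamma$ when $q=1$. Optimizing Equation (S5) gives $V(\tau)\le e^{-\gamma^2\tau^2/w}$, with $w=4n+\gamma^2/\sigma^2$. Hence $1-V\ge2/w-12/w^2$. The two estimates prove Equation (6).

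## SI4 Sequence for V<sub>Si</sub> centers

Write $|d\rangle$ and $|u\rangle$ for the ground states with $m_s=1/2$ and $3/2$. The conditional rotation $R_b$ acts only on these two levels and prepares $\cos\theta_b|d\rangle+\sin\theta_b|u\rangle$. We choose $\theta_{0,1}=\pi/4\pm\epsilon/2$, and set $p=\sin\epsilon$ and $v=|\zeta|=e^{-\gamma s/2}$.

**No decay between the pulses.** The second optical pulse inverts the first, so the amplitude of $|u\rangle$ is multiplied by $\zeta$. After $R_b^\dagger$, the amplitudes on $|d\rangle$ and $|u\rangle$ are

$$\frac{1+\zeta}{2}\pm\frac{p(\zeta-1)}{2},\qquad \frac{\cos\epsilon}{2}(\zeta-1),$$

with the upper sign for $b=0$. Their contribution to the memory coherence is

$$\frac{1+v^2}{2}-\frac{p^2}{2}|1-\zeta|^2+ipv\sin\delta s.$$

**Decay between the pulses.** After any radiative decay, re-excitation or intersystem crossing, the electron relaxes to a state $\varrho$ that does not depend on $b$. We take $\varrho$ to be diagonal in $m_s$, with arbitrary populations. Its contribution is

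$$\tfrac12\cos\epsilon\,(1-v^2)\,\mathrm{Tr}\!\left(R_0R_1^\dagger\varrho\right),$$

and the trace lies between $\cos\epsilon$ and 1.

**Error bound.** Adding both contributions, one round multiplies the coherence by $z=1-a+i\beta$, where

$$\beta=pv\sin\delta s,\qquad 0\le a\le\bar a=p^2(1-v\cos\delta s).$$

The identity

$$\bar a-\frac{\beta^2}{2}=\frac{p^2}{2}\left[(1-v\cos\delta s)^2+1-v^2\right]$$

shows that $1-\cos\beta\le\bar a$. Hence $|z-e^{i\beta}|\le\bar a+|\beta|^3/6$.

For $\tau\le vT$, choose $p=\tau/vT$. Using $|z|\le1$ and $1-v\cos\delta s\le(\gamma s+\delta^2s^2)/2$, we obtain

$$\left|z^M-e^{iM\beta}\right|\le\frac{\tau^2(\gamma+\delta^2s)}{2v^2T}+\frac{\tau^3|\delta|^3}{6M^2}.$$

The uncanceled phase at each node is $\delta\tau-M\beta=\tau\xi$, with $\xi=\delta-\sin(\delta s)/s$. It has zero mean, and $|\xi|\le|\delta|^3s^2/6$. The memory populations are unchanged, so

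$$1-V(\tau)\le\frac{\tau^2(\gamma+m_2s)}{v^2T}+\frac{\tau^3m_3}{3M^2}+\frac{\tau^2s^4m_6}{36}.$$

For $\tau>vT$, the first term exceeds one, and preparing $|01\rangle$ satisfies the inequality. Averaging over $\tau$ proves Equation (7).

**Numerical values.** We use $\gamma=0.090\ \mathrm{ns}^{-1}$ and $\sigma^2=(2\pi\times15.5\ \mathrm{MHz})^2/2=0.00474\ \mathrm{ns}^{-2}$. For $s=2$ ns and $M=1600$, the three terms of Equation (7) are $9.19\times10^{-3}$, less than $10^{-6}$, and $1.8\times10^{-4}$.

The uncorrected visibility is $\sqrt\pi\,x\,e^{x^2}\mathrm{erfc}(x)$ with $x=\gamma/2\sigma=0.653$, which equals 0.63.

## SI5 Raman photons

The two jump operators are $\sqrt\gamma\,(|g_0\rangle\langle e_0|+|g_1\rangle\langle e_1|)$ and $L=\sqrt\Gamma\,|g_1\rangle\langle e_0|$. The spin-1 subspace is absorbing, and the spin-0 population decays completely. Exactly one photon is therefore emitted through $L$.

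We apply SI1 with $\gamma_0=\gamma+\Gamma$, $\gamma_1=g=\gamma$, $\Delta_0=D+\delta$ and $\Delta_1=\Delta_0+\omega_s$. The spin-0 population decays at the rate $R=\Gamma|\alpha_0|^2$.

The operator $L\rho(t)$ lies in the spin coherence $|1\rangle\langle0|$. To leading order, its slow component is $\sqrt\Gamma\,\alpha_0e^{-Rt}$. The quantum regression theorem then gives

$$G(t,t')=\langle L^\dagger(t+t')L(t)\rangle=R\,e^{-Rt}e^{\lambda t'}\qquad(t,t'\ge0).$$

The neglected transients have size $O(\Omega^2)$ and last for a time $O(1/\gamma)$ in one of the two variables. The other variable extends over $O(\Omega^{-2})$. They therefore change the overlap of two photons by $O(\Omega^2)$. In the weak-drive limit,

$$V_{\rm HOM}=2\,\mathrm{Re}\int_0^\infty\!\!\int_0^\infty G_AG_B^*\,dt\,dt'=\frac{2R_AR_B}{R_A+R_B}\,\mathrm{Re}\,\frac{-1}{\lambda_A+\lambda_B^*}. \tag{S6}$$

**Undriven final state.** For $\Omega_1=0$, Equation (S1) gives $\lambda=-|\alpha_0|^2[i\Delta_0+(\gamma+\Gamma)/2]$. Taking $D\to\infty$ in Equation (S6) yields Equation (8).

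**Equal Rabi frequencies.** For $\Omega_1=\Omega_0$, the free-space scattering terms in Equation (S1) cancel. With $h=\Gamma/2+i\omega_s$,

$$\lambda=-\alpha_1\alpha_0^*\,h=-\frac{R}{\Gamma}\left[h-\frac{i|h|^2}{\Delta_1-i\gamma/2}\right].$$

Let $\eta=(\delta_A-\delta_B)/D$. Then $(R_A-R_B)/(R_A+R_B)=-\eta+O(D^{-2})$, and

$$\frac{-2(\lambda_A+\lambda_B^*)}{R_A+R_B}=1+\frac{\gamma|h|^2}{\Gamma D^2}+O(D^{-3})-i\left[\frac{2\omega_s\eta}{\Gamma}+O(D^{-2})\right].$$

Both error terms in this expression are real. Substituting into Equation (S6) gives

$$1-V_{\rm HOM}=\eta^2+\frac{4\omega_s^2\eta^2}{\Gamma^2}+\frac{\gamma|h|^2}{\Gamma D^2}+O(D^{-3}),$$

which is Equation (9).
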